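# A short proof that proper almost-homogeneous domains in Shilov boundaries are diamonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galiay proved that every proper almost-homogeneous domain in the Shilov boundary of an irreducible Hermitian symmetric space of tube type is a diamond. We give a short proof that uses the partial order of a symmetric cone and the finite-dimensionality of a space of polynomials. It needs no photons, invariant metric, dual convexity, representation theory or Cartan decomposition. It treats all types at once, including the exceptional and reducible ones.

## 1. Introduction

Let $G$ be a semisimple Lie group whose Lie algebra $\mathfrak g$ is a sum of simple Hermitian Lie algebras of tube type. Let $M=\mathbf{Sb}(G)$ be the Shilov boundary of its symmetric space. Two points of $M$ are *transverse* if they form a pair in the open $G$-orbit of $M\times M$.

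A *domain* is a nonempty connected open set $\Omega\subset M$. It is *proper* if some point of $M$ is transverse to every point of $\overline\Omega$. For simple $G$, a *diamond* is a proper connected component of the set of points transverse to two given transverse points.

Put $\operatorname{Aut}(\Omega)=\{g\in G: g\Omega=\Omega\}$. We call $\Omega$ *almost-homogeneous* if it satisfies the following condition.

> **(AH)** Every point of $\partial\Omega$ is the limit of a sequence $g_nx_n$, where $g_n\in\operatorname{Aut}(\Omega)$ and $(x_n)$ converges in $\Omega$.

This is the definition of [CG]. The definition of [G1] requires $(x_n)$ to be constant, so it implies (AH). Cocompactness of the action of $\operatorname{Aut}(\Omega)$ on $\Omega$ also clearly implies (AH).

**Theorem** (Galiay [G1, Theorem 1.4 and Corollary 1.5]). *Let $\Omega\subset M$ be a proper almost-homogeneous domain. If $G$ is simple, then $\Omega$ is a diamond. In general, $\Omega$ is a product of diamonds.*

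### Previous work

The theorem answers, for Shilov boundaries, a rigidity question of van Limbeek and Zimmer [LZ], who treated convex divisible domains in $\operatorname{Gr}_p(\mathbb R^{2p})$. Zimmer [Z] developed the general theory of proper domains in flag manifolds, including Carathéodory metrics, dual convexity and a splitting theorem. Chalumeau and Galiay [CG] proved the analogous theorem for Einstein universes using Markowitz's invariant distance. Their result includes the case $\mathfrak g=\mathfrak{so}(n,2)$.

To my knowledge, the only existing proof of the full theorem is Galiay's. It constructs photons and a Kobayashi metric defined by chains of photons, and compares that metric with the Carathéodory metrics. It then deduces that automorphisms contract $\Omega$ to its photon-extremal boundary points. The later paper [G2] extends this machinery to real-type Nagano spaces and quotes the theorem from [G1].

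### What is new

The contribution of this note is the proof. Its main observation is that **the contraction follows from the order alone**. Suppose that $p$ is a minimal point of $\overline\Omega$ and that $g_nx\to p$. If $y$ is slightly below $x$, then $g_ny$ is below $g_nx$ and stays in $\Omega$. Minimality forces $g_ny\to p$.

This observation and two further simplifications replace the tools of [G1] as follows.

| Task | In [G1] | Here |
|---|---|---|
| Contract an open set to a tip | Photons, intersection polynomials, two invariant metrics, dual convexity, extremal points (§§5–7) | The observation above |
| Extend the contraction outside $\Omega$ | $KAK$ decomposition | Normalizing a denominator |
| Show that $\Omega$ fills the diamond | Properness of automorphism groups, from [Z] | Linear automorphisms of a cone map order intervals to order intervals |
| Treat reducible $G$ | A separate splitting argument | The same proof |

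I keep the outline of [G1] and [CG]: find two tips, show that they are fixed, and deduce equality. The choice of a tip by minimizing a linear form and the argument of Step 2 come from those papers. So does the idea of pushing a point transverse to $\Omega$ towards the tip, for which [G1] follows [LZ]. No result of these papers is used. The only input is the classical description of $M$ recalled below.

## 2. The Jordan algebra model

The symmetric space of $G$ is a tube $V+iC$. Here $V$ is a Euclidean Jordan algebra, with unit $e$ and rank $r$, and $C$ is the set of elements with positive eigenvalues. Let $H$ be the identity component of $\operatorname{Aut}(\mathfrak g)$, which is also the identity component of the biholomorphism group of the tube. Put $|x|=\operatorname{tr}(x^2)^{1/2}$.

We use the following standard facts. See [FK, Chapters II, III and X], or the summary in [K, §§2, 3 and 5].

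* **(J1)** The determinant is a polynomial of degree $r$ on $V$, and $x$ is invertible if and only if $\det x\ne0$. In that case $\det(x^{-1})=1/\det x$ and $x^{-1}=x^\#/\det x$, where $x\mapsto x^\#$ is a polynomial map of degree $r-1$.
* **(J2)** $C$ is an open convex cone. It is the connected component of $e$ in the set of invertible elements. On $\overline C$ we have $|x|\le\operatorname{tr}x$.
* **(J3)** At every invertible element, the derivative of $x\mapsto-x^{-1}$ lies in the closed subgroup $\operatorname{GL}(C)=\{A:AC=C\}$ of $\operatorname{GL}(V)$.
* **(J4)** $H$ acts transitively on $M$ and preserves transversality. The space $V$ is identified with the dense open set of points transverse to a point $\infty\in M$. The stabilizer of $\infty$ in $H$ contains all translations, and consists of affine maps $x\mapsto Ax+w$ with $A\in\operatorname{GL}(C)$. There is an involution $j\in H$ that exchanges $0$ and $\infty$ and satisfies $jx=-x^{-1}$ for invertible $x$.

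For example, if $G=\operatorname{Sp}(2r,\mathbb R)$, then $M$ is the Lagrangian Grassmannian, $V$ is the space of symmetric matrices and $C$ is the positive definite cone. The derivative in (J3) is $v\mapsto x^{-1}vx^{-1}$.

For $x,y\in V$, write $x<y$ if $y-x\in C$, and $x\le y$ if $y-x\in\overline C$. By (J2), $\le$ is a partial order. For $W\subset V$, the notation $z<W$ means that $z<w$ for every $w\in W$. We say that $z$ is *transverse to $W$* if it is transverse to every point of $W$.

The next three lemmas are well known. We prove them for completeness.

**Lemma 1.** *Points $z,y\in V$ are transverse if and only if $y-z$ is invertible. Consequently, for a nonempty connected set $W\subset V$,*
$$z<W\iff z\text{ is transverse to }W\text{ and }z<w\text{ for some }w\in W.$$

*Proof.* After a translation, $z=0$. By (J4), $y$ is transverse to $0$ if and only if $jy\in V$. This holds if $y$ is invertible. Conversely, if $jy\in V$, then approximating $y$ by invertible elements gives $\det(y)\det(-jy)=1$, so $y$ is invertible. The second assertion follows because $C$ is a connected component of the set of invertible elements. ∎

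**Lemma 2.** *Let $g\in H$.*

*(a) If $x<y$ and $g$ maps the straight segment from $x$ to $y$ into $V$, then $gx<gy$.*

*(b) There are polynomial maps $N:V\to V$ and $Q:V\to\mathbb R$ of degree at most $r^2$, with $Q\not\equiv0$, such that $gx=N(x)/Q(x)$ whenever $Q(x)\neq0$.*

*Proof.* Choose $v$ in the dense open set $V\cap g^{-1}V$. The element $k:y\mapsto g(v+y)-gv$ of $H$ fixes $0$. So $jkj$ fixes $\infty$ and has the form $y\mapsto Ay+w$ with $A\in\operatorname{GL}(C)$. Hence
$$g(v+y)=gv+j(A\,jy+w)=gv+(Ay^{-1}-w)^{-1}\tag{1}$$
on the dense open set of those $y$ for which both inverses exist.

(a) By (1), (J3) and the chain rule, the derivative $Dg$ lies in $\operatorname{GL}(C)$ on a dense subset of $V\cap g^{-1}V$. By continuity it does so on all of $V\cap g^{-1}V$. Since $C$ is open and convex,
$$gy-gx=\int_0^1Dg_{x+t(y-x)}(y-x)\,dt\in C.$$

(b) Put $u=Ay^\#-(\det y)w$, which is polynomial in $y$ of degree at most $r$. The right side of (1) equals $gv+(\det y)\,u^\#/\det u$. This gives $N$ and $Q$ with $g=N/Q$ on a dense set. Both sides are continuous maps from $\{Q\ne0\}$ to $M$, so they agree on that whole set. ∎

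**Lemma 3.** *Let $U\subset V$ be nonempty and open, let $p\in V$, and let $g_n\in H$ satisfy $g_nU\subset V$. Suppose that $g_ny\to p$ for all $y\in U$. Then, along a subsequence, $g_nz\to p$ for all $z$ in a dense subset of $V$.*

*Proof.* By Lemma 2(b), we can write $g_n-p=N_n/Q_n$ with degrees at most $r^2$. Fix a norm on the finite-dimensional space of real polynomials of degree at most $r^2$. Scale the numerator and denominator so that $\|Q_n\|=1$, and pass to a subsequence with $Q_n\to Q\not\equiv0$.

For $y\in U$ we have $N_n(y)=Q_n(y)(g_ny-p)\to0$, where the identity holds at zeros of $Q_n$ by continuity. No nonzero polynomial vanishes on $U$, so the evaluations at points of $U$ span the dual of our space of polynomials. Hence $N_n\to0$ coefficientwise. Therefore $g_nz\to p$ whenever $Q(z)\ne0$. ∎

## 3. Proof of the theorem

Since $\Omega$ is proper, we may move it by an element of $H$ so that $\overline\Omega$ is a compact subset of $V$. Put $\Gamma=\{g\in H:g\Omega=\Omega\}$.

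Condition (AH) holds with $g_n\in\Gamma$. Indeed, $G$ acts on $M$ through $\operatorname{Aut}(\mathfrak g)$, in which $H$ has finite index. So we can pass to a subsequence whose images lie in one coset of $H$, and write $g_nx_n=(g_ng_1^{-1})(g_1x_n)$.

### Step 1. There are $p,q\in\overline\Omega$ with $p<\Omega<q$.

Choose $a<b$ in $\Omega$. Let $p$ minimize the trace on the nonempty compact set $\{y\in\overline\Omega:y\le a\}$. Then $p<b$, and by (J2) the point $p$ is minimal in $\overline\Omega$:
$$y\in\overline\Omega\ \text{ and }\ y\le p\quad\Longrightarrow\quad y=p.\tag{2}$$
An open set has no minimal point, so $p\in\partial\Omega$. By (AH), there are $g_n\in\Gamma$ and $x_n\to x\in\Omega$ with $g_nx_n\to p$.

Let $B\subset\Omega$ be an open ball centred at $x$. The set $U=\{y\in B:y<x\}$ is nonempty and open. Fix $y\in U$. For large $n$ we have $x_n\in B$ and $y<x_n$, so Lemma 2(a) gives
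$$g_ny<g_nx_n .$$
Thus every accumulation point of $(g_ny)$ in the compact set $\overline\Omega$ is $\le p$. By (2), $g_ny\to p$.

The set $\{z\in V:z<\overline\Omega\}$ is open, and it contains $-te$ for large $t$. By Lemma 3, after passing to a subsequence, it contains a point $z$ with $g_nz\to p$.

The point $z$ is transverse to $\Omega$, so $g_nz$ is transverse to $g_n\Omega=\Omega$. Since $p<b$, we also have $g_nz<b$ for large $n$. Lemma 1 then gives $g_nz<\Omega$. In the limit $\Omega\subset p+\overline C$, and since $\Omega$ is open, $p<\Omega$.

The same argument with the order reversed gives $q$.

### Step 2. The group $\Gamma$ fixes $p$ and $q$.

We first show:
$$\text{if }h\in H\text{ maps }\Omega\cup\{p\}\text{ into }V,\text{ then }hp<h\Omega.\tag{3}$$
Take a ball centred at $p$ that $h$ maps into $V$, and a point $y\in\Omega$ in this ball. Since $p<y$, Lemma 2(a) gives $hp<hy$. Since $p$ is transverse to $\Omega$, the point $hp$ is transverse to $h\Omega$. Now (3) follows from Lemma 1.

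Let $g\in\Gamma$. It preserves $\overline\Omega$, so (3) gives $gp<\Omega$, and hence $gp\le p$. By (2), $gp=p$. Symmetrically, $gq=q$.

### Step 3. The domain $\Omega$ is the diamond between $p$ and $q$.

Define $h\in H$ by $hy=j(y-q)-j(p-q)$. Then $hp=0$ and $hq=\infty$. Since $q$ is transverse to $\Omega$, the domain $\Omega'=h\Omega$ lies in $V$. By (3), it lies in $C$. The group $h\Gamma h^{-1}$ fixes $0$ and $\infty$, so by (J4) it acts by linear maps in $\operatorname{GL}(C)$.

Suppose that there is a point $c\in C\cap\partial\Omega'$. By (AH), there are $A_n\in h\Gamma h^{-1}$ and $x_n\to x\in\Omega'$ with $A_nx_n\to c$. For $\varepsilon>0$, consider the order intervals
$$I_n=\{y\in V:(1-\varepsilon)x_n<y<(1+\varepsilon)x_n\}.$$
By (J2), each point of $I_n$ is within $2\varepsilon\operatorname{tr}x_n$ of $(1-\varepsilon)x_n$. So we can fix $\varepsilon$ such that $I_n\subset\Omega'$ for all large $n$. For these $n$,
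$$A_nI_n=\{y\in V:(1-\varepsilon)A_nx_n<y<(1+\varepsilon)A_nx_n\}\subset\Omega'.$$
But $A_nx_n\to c$ and $(1-\varepsilon)c<c<(1+\varepsilon)c$, so $c\in A_nI_n$ for large $n$. Thus $c\in\Omega'$, which is impossible because $\Omega'$ is open and $c\in\partial\Omega'$.

Therefore $\Omega'$ is open and closed in the connected set $C$, so $\Omega'=C$. By Lemma 1 and (J2), $C$ is a connected component of the set of points transverse to $0$ and $\infty$. Hence $\Omega=h^{-1}C$ is a connected component of the set of points transverse to $p$ and $q$. It is proper by hypothesis, so it is a diamond when $G$ is simple.

In general, $M$, $V$, $C$ and $H$ are products over the simple factors of $\mathfrak g$. So $\Omega=\prod_i h_i^{-1}C_i$ is a product of diamonds. ∎

## References

[CG] A. Chalumeau and B. Galiay, *Proper almost-homogeneous domains of the Einstein universe*, arXiv:2407.18577.

[FK] J. Faraut and A. Korányi, *Analysis on Symmetric Cones*, Oxford University Press, 1994.

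[G1] B. Galiay, *Rigidity of proper almost-homogeneous domains in positive flag manifolds*, arXiv:2407.18747.

[G2] B. Galiay, *Metric properties of domains in real-type Nagano spaces*, arXiv:2605.29320.

[K] K. Koufany, *Jordan algebras, geometry of Hermitian symmetric spaces and non-commutative Hardy spaces*, arXiv:math/0609446.

[LZ] W. van Limbeek and A. Zimmer, *Rigidity of convex divisible domains in flag manifolds*, Geom. Topol. **23** (2019), 171–240.

[Z] A. Zimmer, *Proper quasi-homogeneous domains in flag manifolds and geometric structures*, Ann. Inst. Fourier **68** (2018), 2635–2662.
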